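\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{introtheorem}{Theorem}
 \newtheorem{introcorollary}[introtheorem]{Corollary}
 \renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Complete proper curves in the ball]{
  Complete proper holomorphic curves in the ball of $\C^2$\\
  with infinitely many ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

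\begin{document}
\begin{abstract}
We determine which open Riemann surfaces of finite genus, with at most
countably many point ends and arbitrarily many other ends, admit a
complete proper holomorphic immersion into the unit ball of $\C^2$.
The necessary and sufficient condition is the divergence of Melnikov's
capacity integral at each point end.
The theorem also covers the complements of many prescribed Cantor sets,
some of Hausdorff dimension one.
An example shows that the criterion can fail when there are uncountably
many point ends.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{MUY}, Mart\'\i{}n, Umehara and Yamada proved that one can remove
finitely many discs from any closed Riemann surface so that the remaining
domain has a complete bounded holomorphic immersion into $\C^2$.
The discs come out of their construction.
In this paper the removed set is given in advance, and may have infinitely
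many components. We obtain:
\begin{itemize}
\item a necessary and sufficient condition for the existence of a complete
      proper immersion into the ball of $\C^2$, valid in particular for
      all surfaces of finite genus with countably many ends;
\item such immersions on the complements of prescribed Cantor sets of
      area zero;
\item an example which shows that the countability assumption in the
      criterion cannot be omitted.
\end{itemize}

Let $R$ be a closed Riemann surface and $K\subset R$ a nonempty compact
set such that $M:=R\setminus K$ is a domain. Every open Riemann surface
of finite genus is of this form. Using a local coordinate, we write
$D(p,r)$ for the open disc of center $p$ and radius $r$, and set
$K(p,r):=K\cap\overline{D(p,r)}$.
We denote by $\gamma$ the analytic capacity and by $\alpha$ the continuous
analytic capacity (see Section~\ref{sec:prelim}).
A point $p\in K$ is called \emph{thick} if its connected component in $K$
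is nondegenerate (not a single point), or if
\begin{equation}\label{eq:thick}
   \liminf_{r\to0}\frac{\alpha(K(p,r))}{r}>0 .
\end{equation}

\begin{introtheorem}\label{thm:main}
 Suppose that all but at most countably many points of $K$ are thick.
 Then the following conditions are equivalent{\rm:}
 \begin{enumerate}
  \item $M$ admits a complete proper holomorphic immersion into the unit
        ball of $\C^2$.
  \item $M$ admits a proper holomorphic map into the unit ball of some
        $\C^n$.
  \item Every $p\in K$ satisfies
  \begin{equation}\label{eq:M}
     \int_{0}\frac{\gamma(K(p,r))}{r^2}\,dr=\infty .
  \end{equation}
 \end{enumerate}
\end{introtheorem}

The hypothesis holds whenever at most countably many components of $K$ are
points, and so whenever $M$ has at most countably many ends.
Condition \eqref{eq:M} is automatic at thick points.
It is Melnikov's peak point condition \cite[Chapter VIII]{Gamelin}.
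For bounded plane domains, (3) is known to be equivalent to completeness
of the Carath\'eodory distance (\cite{Selby}, \cite{Sibony}; see also
\cite{Edigarian}). The substance of the theorem is thus the implication
from (3) to (1).

\begin{introcorollary}\label{cor:cor}
 \begin{enumerate}
  \item If no component of $K$ is a point, then $M$ admits a complete
        proper holomorphic immersion into the unit ball of $\C^2$.
  \item The same is true if $K$ is an Ahlfors regular Cantor set of
        dimension $s>1$ in a coordinate disc, and for certain Cantor sets
        of Hausdorff dimension $1$.
  \item Suppose that $K$ has at most countably many points which are not
        thick, and that each of them is the vertex of an open sector
        contained in $M$. Then $M$ admits a complete bounded holomorphic
        immersion into $\C^2$ if and only if \eqref{eq:M} holds at these
        points.
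 \end{enumerate}
\end{introcorollary}

For instance, the complement in the Riemann sphere of
\begin{equation}\label{eq:zalcman}
  \{0\}\cup\bigcup_{j\ge1}\overline{D(2^{-j},2^{-j}s_j)}
  \qquad(0<s_j\le 1/4)
\end{equation}
has a complete bounded holomorphic immersion into $\C^2$ exactly when
$\sum s_j=\infty$.
The dimension $1$ in (2) is the least possible, since sets of length zero
are removable for bounded holomorphic functions.
On the other hand, \eqref{eq:M} alone is not sufficient for a general $K$:

\begin{introtheorem}\label{thm:example}
 There is a domain in the Riemann sphere, whose complementary components
 are round discs and points, which satisfies \eqref{eq:M} at every boundary
 point and has no complete bounded holomorphic immersion into any $\C^n$.
\end{introtheorem}

Let us compare these statements with earlier work (see \cite{A-survey} for
a survey). The first complete bounded disc in $\C^2$ is due to Jones
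\cite{Jones}. After \cite{MUY}, Alarc\'on and L\'opez \cite{AL} found
complete proper curves in the ball of any topological type, without
control of the complex structure. Alarc\'on and Forstneri\v{c} \cite{AF1}
proved (1) of Theorem~\ref{thm:main} when $K$ consists of finitely many
smoothly bounded discs. In \cite{AF2} they allowed countably many such
discs, and obtained complete bounded immersions which are continuous up
to the boundary, but are not asserted to be proper in a ball.
Point ends are admitted there only if they lie at infinite distance for
the path metric induced from $R$. The case of finite distance, which
belongs to a question of Ros and includes \eqref{eq:zalcman}, was left open.
Forstneri\v{c} \cite{F} constructed a Cantor set whose complement has a
complete bounded immersion. That set cannot be prescribed, and he asked
whether there is one of area zero. Properness in the ball for countably
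many disc ends is asked for in \cite{A-Cantor}.
These three questions were formulated for minimal surfaces in $\R^3$.
Our results concern their counterparts for holomorphic curves in $\C^2$,
which are minimal surfaces in $\R^4$.

As in Nadirashvili's construction \cite{Nadi}, we deform a map
orthogonally to its position vector. Peak functions were used for this
purpose by Drinovec Drnov\v{s}ek \cite{DD}, following the constructions of
proper maps by L\o{}w and Forstneri\v{c}. Our boundary has no regularity,
and we build the deformations from capacity estimates, using the methods
of Vitushkin, Curtis and Melnikov (see \cite[Chapter VIII]{Gamelin}) and
two theorems of Davie and Tolsa. Each deformation leaves the norm of the
map almost nondecreasing, so that the pieces of $K$ can be treated one
after another.

We do not know whether $\alpha$ can be replaced by $\gamma$ in
\eqref{eq:thick}. Also, we do not claim that \eqref{eq:M} is necessary for
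complete bounded immersions which are not proper, except in the situation
of Corollary~\ref{cor:cor}\,(3).

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the supremum norm, and $C$ for constants which may
change from line to line. For a compact set $X\subset\C$, let $\Hc(X)$ be
the space of bounded Borel functions on $\C$ which are holomorphic off $X$
and vanish at $\infty$. With $f'(\infty):=\lim_{z\to\infty} zf(z)$, we set
\[
   \gamma(X):=\sup\{|f'(\infty)|\,;\,f\in\Hc(X),\ \|f\|\le1\}.
\]
This supremum is attained. The supremum over continuous $f$ is $\alpha(X)$.
We use the following classical facts (\cite{Gamelin}, \cite{Garnett}).
One has $\gamma(X)\ge(\operatorname{area}X/\pi)^{1/2}$.
If $X$ is connected then $\gamma(X)\ge(\diam X)/4$, and if $X$ lies on a
line then $\gamma(X)\ge(\operatorname{length}X)/4$.
If $X$ is covered by discs, $\gamma(X)$ is at most the sum of their radii.
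Finally,
\begin{equation}\label{eq:decay}
   |f(z)|\le 2\|f\|\gamma(X)/\dist(z,X)\qquad(f\in\Hc(X)).
\end{equation}

Let $\mathcal C\psi:=\psi*\frac1{\pi z}$ be the Cauchy transform.
For a bounded Borel function $f$ and a smooth $\varphi$ supported in a disc
of radius $r$, Vitushkin's operator is
$T_\varphi f:=\varphi f-\mathcal C(f\varphi_{\bar z})$.
It satisfies $\db T_\varphi f=\varphi\,\db f$, the difference
$T_\varphi f-\varphi f$ is continuous, and
\begin{equation}\label{eq:T}
   \|T_\varphi f\|\le Cr\|\nabla\varphi\|\,\|f\|,\qquad
   (T_\varphi f)'(\infty)=-\frac1\pi\int f\varphi_{\bar z}\,dA .
\end{equation}
If $f\in\Hc(X)$ and $\varphi=1$ near $X$, then $T_\varphi f=f$.
A \emph{cutoff for $D(p,r)$} is a smooth function equal to $1$ on $D(p,r)$,
supported in $D(p,2r)$, and with gradient at most $C/r$.
If $\psi$ is a change of coordinate, the operator
$f\mapsto T_\varphi((f\circ\psi)\psi')$, with a fixed cutoff $\varphi$,
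shows that $\psi$ changes the capacities of small sets by bounded factors.
So \eqref{eq:thick} and \eqref{eq:M} do not depend on the coordinate.

\begin{theorem}[Davie \cite{Davie}]\label{thm:davie}
 Let $\Omega\subset\C$ be a bounded open set, and $A(\Omega)$ the algebra
 of continuous functions on $\overline\Omega$ which are holomorphic in
 $\Omega$. If $f$ is the pointwise limit on $\Omega$ of a bounded sequence
 in $A(\Omega)$, then it is the limit of such a sequence bounded by
 $\sup_\Omega|f|$.
\end{theorem}

\begin{theorem}[Tolsa \cite{Tolsa}]\label{thm:tolsa}
 Up to absolute multiplicative constants, $\gamma(X)$ is the supremum of
 $\mu(X)$ over the positive measures $\mu$ on $X$ such that
 $\mu(D(z,r))\le r$ for all discs and $c^2(\mu)\le\mu(X)$.
 Here $c^2(\mu)$ is the integral, with respect to $\mu\times\mu\times\mu$,
 of the inverse square of the circumradius.
\end{theorem}

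From now on, until the last subsection of Section~\ref{sec:main},
\emph{we assume the hypothesis and condition {\rm(3)} of
Theorem~\ref{thm:main}}.

A compact set $E\subset K$ in a coordinate disc is called \emph{uniform} if
there are $c\in(0,1)$ and $r_0>0$ such that $\alpha(K(y,\rho))>c\rho$ for
all $y\in E$ and $\rho\le r_0$. We then choose continuous functions
$u_{y,\rho}\in\Hc(K(y,\rho))$ with $\|u_{y,\rho}\|\le1$ and
$u_{y,\rho}'(\infty)=c\rho$. As in Curtis' peak point criterion, we set
$f_{y,\rho}:=1-(z-y)u_{y,\rho}/(c\rho)$. This function vanishes at
$\infty$, and the maximum principle gives
\begin{equation}\label{eq:curtis}
 \begin{gathered}
  |u_{y,\rho}|\le\min\Bigl(1,\frac{\rho}{|z-y|}\Bigr),\qquad
  |f_{y,\rho}|\le\frac2c\min\Bigl(1,\frac{\rho}{|z-y|}\Bigr),\\
  |1-f_{y,\rho}|\le\frac{|z-y|}{c\rho}.
 \end{gathered}
\end{equation}

\begin{lemma}\label{lem:decomp}
 The set $K$ is a countable union of sets, each of which is a point
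 component, a nondegenerate component, or a uniform set.
\end{lemma}
\begin{proof}
 In a relatively compact part of a coordinate disc, the closure of the set
 of $y\in K$ with $\alpha(K(y,\rho))\ge\rho/m$ for all $\rho\le1/m$ is
 uniform. So countably many uniform sets cover the points satisfying
 \eqref{eq:thick}. The points which are not thick are point components,
 and are countable in number. It remains to show that, for each $d>0$,
 all but countably many components of diameter at least $d$ (in a fixed
 metric on $R$) consist of points satisfying \eqref{eq:thick}.

 Call these components large. Fix a countable base of $R$, and discard
 each large component which meets a basic open set that meets only
 countably many large components. Countably many are discarded.
 Let $p$ lie in a remaining one, and let $r$ be small. Uncountably many
 large components meet $D(p,r/2)$. Each of them leaves $D(p,r)$, and so
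 contains a continuum in $K(p,r)$ of diameter at least $r/2$.
 Lemma~\ref{lem:app} in the appendix gives $\alpha(K(p,r))\ge r/8$.
\end{proof}

Let $\Gamma$ be a nondegenerate component of $K$, and set
$\Sigma_\Gamma:=R\setminus\Gamma$. This set is connected, because a
component of it missing $M$ would lie in $K$ and have closure meeting
$\Gamma$. It has finitely many ends. In fact, if a compact connected
subsurface of $\Sigma_\Gamma$ has no relatively compact complementary
component, then its complement in $R$ is connected, so the number of its
boundary curves exceeds the genus of $R$ by at most one.
No end is a puncture, since $\Gamma$ has no isolated point.
Hence $\Sigma_\Gamma$ is conformally the interior of a compact bordered
Riemann surface $\overline\Sigma_\Gamma$.

For a finite family $\Sc$ of nondegenerate components, let $\B_\Sc$ be the
uniformly closed algebra of functions on $M$ generated by the continuous
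functions on $R$ and on the surfaces $\overline\Sigma_\Gamma$
($\Gamma\in\Sc$). It is closed under complex conjugation and under square
roots of nonnegative functions. If $b\in\B_\Sc$, and $\chi$ is continuous
on $R$ and vanishes near the members of $\Sc$, then $\chi b$ extends
continuously to $R$.
If $K$ has a nondegenerate component, we fix one, $\Gamma_0$, and consider
only families containing it. Let $\B_\infty$ be the union of all the
$\B_\Sc$. The letter $\B$ stands for one of the algebras $\B_\Sc$,
$\B_\infty$, and $\A$ (resp.\ $\A_\Sc$, $\A_\infty$) for its subalgebra of
functions holomorphic on $M$.

\begin{lemma}\label{lem:dbar}
 \begin{enumerate}
  \item If $b_n\in\B$ are smooth on $M$ and $\db b_n\to0$ in $L^4(M)$
        {\rm(}for a smooth metric on $R${\rm)}, then $\dist(b_n,\A)\to0$
        in the supremum norm.
  \item If $L\subset M$ is compact, the maps which are immersions at all
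        points of $L$ are dense in $\A^2$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 Suppose that $K$ has no nondegenerate component. Since \eqref{eq:M}
 forces $K$ to be uncountable, some $q\in K$ lies in a uniform set.
 In this case we take a coordinate $z$ centered at $q$ and a cutoff $\chi$
 for a small disc about $q$. By \eqref{eq:curtis}, the functions
 $v_\rho:=u_{q,\rho}/(c\rho)$ tend to $1/z$ as $\rho\to0$, uniformly
 outside each neighborhood of $q$.

 (1) Consider the pairs $(b,\omega)$, where $b\in\B$, $\omega$ is a
 $(0,1)$-form in $L^4(R)$, and $\db b=\omega$ on $M$.
 For each holomorphic $1$-form $\zeta\ne0$ on $R$, some pair has
 $\int_R\omega\wedge\zeta\ne0$. Indeed, if $\Gamma_0$ exists, every smooth
 $\omega$ compactly supported in $M$ occurs, since $\db$ is solvable on an
 open Riemann surface containing $\overline\Sigma_{\Gamma_0}$.
 Otherwise take $(\chi v_\rho^m,v_\rho^m\db\chi)$. The integral tends to
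 $\pm2\pi i\operatorname{Res}_q(z^{-m}\zeta)$, which is not zero for some
 $m\ge1$. So there are finitely many pairs $(\tilde b_j,\tilde\omega_j)$
 giving a basis of the dual of the space of holomorphic $1$-forms.

 Extend $\db b_n$ by zero to a form $\omega_n$ on $R$. There are
 $\lambda_{nj}\to0$ such that
 $\omega_n-\sum_j\lambda_{nj}\tilde\omega_j$ annihilates all holomorphic
 $1$-forms. By Serre duality and the elliptic estimate, this form equals
 $\db e_n$, where $e_n\to0$ in $W^{1,4}(R)$, and hence in $C(R)$.
 Then $b_n-\sum_j\lambda_{nj}\tilde b_j-e_n\in\A$.

 (2) For each $x\in M$ there is $f\in\A$ with $df(x)\ne0$. This is clear if
 $\Gamma_0$ exists. Otherwise, take a meromorphic function $\Phi$ on $R$
 with $d\Phi(x)\neq0$ whose only pole is $q$, with principal part $Q(1/z)$.
 Applying (1) to $\Phi+\chi\cdot(Q(v_\rho)-Q(1/z))$, we see that $\Phi$ is
 a locally uniform limit on $M$ of elements of $\A$, which gives $f$.
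 Now choose $f_1,\dots,f_l\in\A$ with no common critical point near $L$.
 For $F\in\A^2$, the pairs $(x,t)$, with $x$ near $L$ and $t\in(\C^2)^l$,
 such that $d(F+\sum t_jf_j)(x)=0$ form a complex manifold of dimension
 $2l-1$. Its projection to $(\C^2)^l$ has measure zero.
\end{proof}

The next lemma says that, near a point component, the algebra $\B_\infty$
realizes a fixed fraction of the analytic capacity.

\begin{lemma}\label{lem:atom}
 There is an absolute constant $c_0>0$ with the following property.
 Let $\{p\}$ be a component of $K$, and let $r$ be small. Then there is
 $u\in\Hc(K(p,4r))$ such that $\|u\|\le1$,
 $u'(\infty)\ge c_0\gamma(K(p,r))$, and $\chi u\in\B_\infty$ for every
 smooth $\chi$ supported in the coordinate disc.
\end{lemma}
\begin{proof}
 For small $r$, all components meeting $X:=K(p,r)$ lie in the coordinate
 disc. Take $\mu$ on $X$ as in Theorem~\ref{thm:tolsa}, with
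 $\gamma(X)\le C\mu(X)$. It has no atoms. By Lemma~\ref{lem:decomp} there
 is a compact set $Y\subset X$ with $\mu(Y)\ge\mu(X)/3$ which is either
 uniform, or contained in finitely many nondegenerate components
 $\Gamma_1,\dots,\Gamma_l$ meeting $X$. Theorem~\ref{thm:tolsa}, applied to
 $\frac12\mu|_Y$, gives $\gamma(X)\le C\gamma(Y)$.
 Take $f\in\Hc(Y)$ with $\|f\|\le1$ and $f'(\infty)=\gamma(Y)$, and a
 cutoff $\varphi$ for $D(p,2r)$.

 It is enough to find Borel functions $f_n$ with $\|f_n\|\le1$, holomorphic
 on $M\cap D(p,5r)$, such that $\varphi f_n\in\B_\infty$ and $f_n\to f$
 pointwise on the support of $\nabla\varphi$. Indeed, by \eqref{eq:T} the
 functions $T_\varphi f_n\in\Hc(K(p,4r))$ are then bounded by an absolute
 constant, and $(T_\varphi f_n)'(\infty)\to\gamma(Y)$. So a multiple of
 one of them is the desired $u$.

 Suppose that $Y\subset\bigcup\Gamma_j$. The complement of
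 $\bigcup\Gamma_j$ in the sphere is conformally a bounded domain with $l$
 boundary circles. On that domain $f$ is a bounded pointwise limit of
 holomorphic functions continuous up to the boundary: split $f$ by
 Cauchy's formula and dilate each term. By Theorem~\ref{thm:davie} we may
 take these functions $f_n$ bounded by $1$. We set $f_n=f$ on
 $\bigcup\Gamma_j$. Near $\Gamma_j$, the function $f_n$ is continuous up to
 the border of $\overline\Sigma_{\Gamma_j}$, so $\varphi f_n\in\B_\infty$.

 Suppose that $Y$ is uniform. We use Vitushkin's scheme. Take a smooth
 partition of unity $\{\varphi_j\}$ subordinate to discs of small radius
 $\delta$ with bounded overlap, with $\|\nabla\varphi_j\|\le C/\delta$.
 Then $f=\sum T_{\varphi_j}f$, the sum being over those $j$ for which the
 support of $\varphi_j$ contains a point $y_j\in Y$.
 The first two Laurent coefficients of $T_{\varphi_j}f$ about $y_j$ are
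 $O(\delta)$ and $O(\delta^2)$. So there are numbers $\lambda_j$,
 $\lambda_j'$, bounded in terms of the constant $c$ of $Y$, such that
 \[
   e_j:=T_{\varphi_j}f-\lambda_ju_{y_j,\delta}-\lambda'_ju_{y_j,\delta}^2
 \]
 has a triple zero at $\infty$. Then
 $|e_j|\le C\min(1,\delta^3/|z-y_j|^3)$, with $C$ depending on $c$.
 There are $O(\delta^{-2})$ terms, so $\sum e_j$ is uniformly bounded and
 tends to $0$ off $Y$ as $\delta\to0$. Thus $f$ is a bounded pointwise
 limit of elements of $A(\Omega)$, where
 $\Omega=D(p,5r)\setminus K(p,3r/2)$. Theorem~\ref{thm:davie} and Tietze's
 extension theorem give continuous $f_n$ as required.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Fix a base point $x_0\in M$. A \emph{path to} an open set $U\subset R$,
with $x_0\notin U$, is a path $\sigma$ in $M$ from $x_0$ to a point of $U$.
Its \emph{initial part} is its restriction to the times
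$t\le\inf\sigma^{-1}(U)$. The initial part does not meet $U$.

\subsection*{Admissible sets}
We call a compact set $E\subset K$ \emph{$\B$-admissible} if there are
constants $A\ge1$ and $\beta>0$, functions $g_n,w_n\in\B$ bounded by $A$,
open neighborhoods $V_n$ of $E$ in $R$, and sets $Z_n\subset M\times M$,
with the following properties:
\begin{enumerate}
 \item[(A1)] For each neighborhood $U$ of $E$, $g_n$ and $w_n$ tend to $0$
   uniformly on $M\setminus U$, and $V_n\subset U$, $Z_n\subset U\times U$
   for large $n$.
 \item[(A2)] For each $b\in\B$, the numbers $\dist(bg_n,\A)$,
   $\dist(bw_n,\A)$ and $\sup_{(x,y)\in Z_n}|b(x)-b(y)|$ tend to $0$.
 \item[(A3)] $|g_n|^2+\Re w_n\ge1$ on $M\cap V_n$.
 \item[(A4)] The initial part of each path to $V_n$ contains points $x$,
   $y$ with $(x,y)\in Z_n$ and $|g_n(x)-g_n(y)|\ge\beta$.
\end{enumerate}
Properness will come from (A3), and completeness from (A4).
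We check these conditions for the three kinds of sets in
Lemma~\ref{lem:decomp}, always taking $n$ large.

\begin{lemma}\label{lem:point}
 A point component $\{p\}$ of $K$ is $\B_\infty$-admissible.
\end{lemma}
\begin{proof}
 Take a coordinate $z$ centered at $p$, a cutoff $\chi$ for a small disc
 about $p$, and $r_k:=2^{-k}$. Let $u_k\in\Hc(K(p,r_k))$ be given by
 Lemma~\ref{lem:atom}, and write $u_k'(\infty)=a_kr_k$. Then $0\le a_k\le1$,
 and $\sum a_k=\infty$ by \eqref{eq:M}. Choose $n'>n$ with
 $2\le\sum_{k=n}^{n'}a_k\le3$, and set
 \[
    g_n:=\chi\sum_{k=n}^{n'}\Bigl(a_k-\frac{zu_k}{r_k}\Bigr),\qquad w_n:=0.
 \]
 The $k$-th term has modulus at most $a_k+|z|/r_k$. It vanishes at
 $\infty$, so its modulus is at most $2r_k/|z|$ for $|z|>r_k$.
 Hence $|g_n|\le9$ everywhere, and $|g_n|\le4r_n/|z|$ for $|z|>r_n$.
 The limit of $g_n$ at $p$ is at least $2$. Let $V_n\subset D(p,r_n)$ be a
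 disc about $p$ on whose closure $|g_n|\ge1$, and let $Z_n$ consist of the
 pairs with $x\in\partial D(p,8r_n)$ and $y\in\partial V_n$.
 Then (A1), (A3) and (A4) hold with $\beta=1/2$.
 Each $b\in\B_\infty$ has a limit $b(p)$ at $p$, so $(b-b(p))g_n\to0$
 uniformly. Since $\db g_n\to0$ uniformly on $M$, Lemma~\ref{lem:dbar}
 gives (A2).
\end{proof}

\begin{lemma}\label{lem:continuum}
 Each $\Gamma\in\Sc$ is $\B_\Sc$-admissible.
\end{lemma}
\begin{proof}
 Take a collar of the border of $\Sigma_\Gamma$, and a function $h$ which
 maps each component of the collar conformally onto an annulus
 $\{s<|h|<1\}$, where $s>0$ and $|h|=1$ on the border. The union of the
 collar and $\Gamma$ is a neighborhood of $\Gamma$ in $R$. Let $\chi$ be a
 smooth function supported there, equal to $1$ near $\Gamma$. We set
 \[
    g_n:=2\chi h^n,\qquad w_n:=0,\qquad V_n:=\Gamma\cup\{|h|^n>1/2\}.
 \]
 About a point $y$ with $|h(y)|^n=1/2$, the function $\xi=n\log(h/h(y))$ is
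 a coordinate on $\Sigma_\Gamma$ whose range contains the disc $|\xi|<3/5$.
 Let $Z_n$ consist of the pairs $(x,y)$ in $M\times M$ with such a $y$ and
 with $|\xi(x)|=1/2$. For these pairs
 $|g_n(x)-g_n(y)|=|e^{\xi(x)}-1|\ge1/3$. So (A1), (A3) and (A4) hold.

 The functions $b$ satisfying (A2) form a closed subspace, which by (A1)
 contains those vanishing near $\Gamma$. So it suffices to consider
 $b=\varphi\psi$, with $\varphi$ smooth on $R$ and $\psi$ continuous on
 $\overline\Sigma_\Gamma$. Given $\delta>0$, choose a function $Q$ on the
 collar, a Laurent polynomial in $h$ on each component, with
 $|Q-\psi|<\delta$ on the border. Then
 $\limsup\|bg_n-\varphi Qg_n\|\le2\delta\|\varphi\|$.
 Moreover $\db(\varphi Qg_n)=2Qh^n\db(\varphi\chi)$ tends to $0$ pointwise
 and boundedly on $M$. By Lemma~\ref{lem:dbar}, $\dist(bg_n,\A_\Sc)\to0$.

 Finally, the diameters of the discs $|\xi|\le1/2$ tend to $0$ in
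 $\overline\Sigma_\Gamma$, and we claim that they do so in $R$ as well.
 Their parametrizations $\{|\xi|<3/5\}\to R$ omit $\Gamma$, and so form a
 normal family. Any limit as $n\to\infty$ sends $0$ into $\Gamma$, and is
 constant by Hurwitz's theorem. This proves the claim, and (A2).
\end{proof}

\begin{lemma}\label{lem:uniform}
 A uniform set $E$ which meets no member of $\Sc$ is $\B_\Sc$-admissible.
\end{lemma}
\begin{proof}
 Consider the functions $G(\zeta)=\sum_{a\in S}(\zeta-a)^{-3}$, where
 $S\subset\C$ contains $0$ and its points have mutual distances at least
 $1$. The tails of these series are uniformly small. So the functions form
 a compact family of nonconstant meromorphic functions, for locally uniform
 spherical convergence. Passing to convergent subsequences, and using
 Hurwitz's theorem and the identity theorem, we get the following,
 uniformly in $S$:
 \begin{enumerate}
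  \item[(G1)] The number of zeros and poles of $G$ in $\overline{D(0,2)}$
    is bounded.
  \item[(G2)] For each $s\in(0,1)$ there is $\tau(s)>0$ such that
    $|G|\ge\tau(s)$ at those points of $\overline{D(0,1)}$ whose distance
    from all zeros and poles is at least $s$.
  \item[(G3)] There is $\tau_0>0$ such that $\diam G(Y)\ge\tau_0$ for every
    continuum $Y\subset\overline{D(0,2)}$ with $\diam Y\ge1$ and
    $\dist(Y,S)\ge1$.
 \end{enumerate}
 Let $r=1/n$. All the constants below are independent of $n$.
 Take a maximal set $\{z_j\}\subset E$ with mutual distances at least $r$,
 so that $E\subset\bigcup D(z_j,r)$, and set
 \[
    G_n(z):=\sum_j\frac{r^3}{(z-z_j)^3}.
 \]
 In each coordinate $\zeta=(z-z_j)/r$ this is a function of the above
 family. We shall approximate a multiple of $G_n$ by $g_n$, and use $w_n$
 to obtain (A3) near the zeros and poles.

 Let $s\in(0,1)$, to be fixed shortly. For each zero or pole of $G_n$ at
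 distance less than $sr$ from $E$, choose $y_i\in E$ at distance less than
 $sr$ from it. Put $\nu_y(z):=\min(1,r^3/|z-y|^3)$. By (G1), the number of
 $y_i$ in any disc of radius $r$ is bounded. Hence
 $\sum_i\nu_{y_i}\le N_0$, where $N_0$ is an absolute constant, independent
 also of $s$. For $y\in E$ we set
 \[
    h_y:=\frac1m\sum_{l=1}^m\bigl(f_{y,\theta^{2l}r}\bigr)^3 .
 \]
 At any point $z$, by \eqref{eq:curtis}, all the values
 $f_{y,\theta^{2l}r}(z)$ except at most one are within $2\theta/c$ of $0$
 or of $1$, and all have modulus at most $2/c$.
 If $|z-y|\le\theta^{2m+1}r$, they are all within $\theta/c$ of $1$.
 If $|z-y|\ge r$, then $|h_y|\le(2\theta^2/c)^3\nu_y$.
 So we can fix $\theta$ small and $m$ large, depending only on $c$, so that
 \[
   |h_y|\le C\nu_y,\qquad \Re h_y\ge-\frac{\nu_y}{4N_0},\qquad
   \Re h_y\ge\frac34\ \text{ on }D(y,\theta^{2m+1}r).
 \]
 We now take $s:=\theta^{2m+1}/2$ and $w_n:=4\sum_ih_{y_i}$. Then
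 \begin{equation}\label{eq:w}
   |w_n|\le C,\qquad\Re w_n\ge-1,\qquad
   \Re w_n\ge2\ \text{ on }\textstyle\bigcup_iD(y_i,2sr).
 \end{equation}

 Next, for small $\kappa>0$, consider
 \[
   \tilde G_n:=\sum_j\Bigl(\frac{u_{z_j,\kappa r}}{c\kappa}\Bigr)^3
      =\sum_j\frac{r^3(1-f_{z_j,\kappa r})^3}{(z-z_j)^3}.
 \]
 By \eqref{eq:curtis}, $|\tilde G_n|\le C\kappa^{-3}$ everywhere, and
 $|\tilde G_n-G_n|\le C\kappa s^{-4}$ off $\bigcup D(z_j,sr)$.
 Fix $\kappa$ so that the last bound is less than both $\tau(s)/2$ and
 $\tau_0/4$, and set $g_n:=4\tilde G_n/\tau(s)$.
 By (G2), $|g_n|\ge2$ on $E\setminus\bigcup D(y_i,2sr)$.
 Together with \eqref{eq:w}, this gives $|g_n|^2+\Re w_n\ge2$ on $E$.
 Since $g_n$ and $w_n$ are continuous, (A3) holds on an open neighborhood
 $V_n\subset\bigcup D(z_j,r)$ of $E$.

 Outside any neighborhood of $E$, both functions are sums of $O(r^{-2})$
 terms of size $O(r^3)$. We multiply them by a fixed smooth function which
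 equals $1$ near $E$, and is supported in the coordinate disc away from the
 members of $\Sc$. Let $Z_n$ be the set of pairs of points of $M$ lying in
 a common disc $\overline{D(z_j,2r)}$. Then (A1) holds.
 In (A2) we may assume that $b$ is smooth on $R$. Then $\db(bg_n)$ and
 $\db(bw_n)$ tend to $0$ pointwise and boundedly on $M$, and
 Lemma~\ref{lem:dbar} applies.

 Finally, follow a path to $V_n$ until it first meets
 $\bigcup\overline{D(z_j,r)}$. Just before that moment it runs through an
 arc in some $\overline{D(z_j,2r)}$, of diameter at least $r$, whose
 distance from all poles is at least $r$.
 So (G3) gives (A4) with $\beta=2\tau_0/\tau(s)$.
\end{proof}

\subsection*{The deformation near an admissible set}

\begin{proposition}\label{prop:push}
 Let $E$ be $\B$-admissible, and $U_0$ an open neighborhood of $E$ with
 $x_0\notin U_0$. Let $P,F\in\A^2$ satisfy $\inf|F|>0$ and
 $\|F\|<\rho\le1$, and let $\delta,\Lambda>0$. Then there are $F^*\in\A^2$,
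 an open neighborhood $U\subset U_0$ of $E$, and $\eps>0$ such that
 \begin{enumerate}
  \item $\|F^*\|<\rho$, $|F^*|>|F|-\delta$ on $M$, and $|F^*-F|<\delta$ on
        $M\setminus U_0$,
  \item $|F^*|>\rho-\delta$ on $M\cap U$,
  \item if $H\colon M\to\C^2$ is continuous and $\|H-(P+F^*)\|\le\eps$,
        then $H\circ\sigma$ has length greater than $\Lambda$ for every
        path $\sigma$ to $U$.
 \end{enumerate}
\end{proposition}
\begin{proof}
 Set $m:=\frac12\inf|F|$, and assume $\delta<m$. Put
 \[
   B:=3A^2,\qquad c_1:=\tfrac12\beta m\,e^{-B}(\rho^2-\|F\|^2)^{1/2}.
 \]
 Choose $\eta>0$ so small that, with $\eps:=c_1\eta/8$, we have
 $B\eta^2+2\eps<\delta^2$ and $c_1/(2\eta)>\Lambda$.
 Starting from $F_0:=F$, we construct $F_k\in\A^2$ with $|F_k|\ge m$, and
 open neighborhoods $U_k\subset U_{k-1}$ of $E$, such that
 $d_k:=\rho^2-|F_k|^2$ satisfies:
 \begin{enumerate}
  \item[(i)] $|d_k-d_{k-1}|\le B\eta^2d_{k-1}$ on $M$;
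  \item[(ii)] $d_k\le(1-m^2\eta^2/2)\,d_{k-1}$ on $M\cap U_k$;
  \item[(iii)] $|F_k-F_{k-1}|\le2^{-k}\eps$ on $M\setminus U_{k-1}$;
  \item[(iv)] the initial part of each path to $U_k$ contains two points of
    $U_{k-1}$ at which the values of $P+F_k$ differ by at least
    $\frac12\beta m\eta\inf d_{k-1}^{1/2}$.
 \end{enumerate}

 Suppose that $W:=F_{k-1}=(W_1,W_2)$ has been constructed.
 By (i), $\inf d_{k-1}>0$. We set $t:=\eta\,d_{k-1}^{1/2}\in\B$,
 $W^\perp:=(-\overline{W_2},\overline{W_1})\in\B^2$, and
 \[
    \Phi_n:=\bigl(1+\tfrac12t^2w_n\bigr)W+t\,g_nW^\perp .
 \]
 The vectors $W$ and $W^\perp$ are Hermitian orthogonal and have the same
 length, so
 \[
   |\Phi_n|^2-|W|^2
    =t^2|W|^2\bigl(|g_n|^2+\Re w_n+\tfrac14t^2|w_n|^2\bigr).
 \]
 This has modulus at most $\frac34Bt^2$, and is at least $m^2t^2$ on
 $M\cap V_n$ by (A3). By (A1), $\Phi_n\to W$ uniformly off $U_{k-1}$.
 By (A2), uniformly for $(x,y)\in Z_n$, the difference
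 $(P+\Phi_n)(x)-(P+\Phi_n)(y)$ equals
 \[
    \bigl(g_n(x)-g_n(y)\bigr)\,(tW^\perp)(x)
    +\tfrac12\bigl(w_n(x)-w_n(y)\bigr)\,(t^2W)(x)+o(1).
 \]
 The first two terms are orthogonal. So for the pairs in (A4) the norm is
 at least $\beta m\inf t-o(1)$. Also $\dist(\Phi_n,\A^2)\to0$ by (A2).
 Hence (i)--(iv) hold if $n$ is large, $U_k:=V_n$, and $F_k\in\A^2$ is
 close to $\Phi_n$.

 To continue the induction we must bound $|F_k|$ from below.
 Let $x\in M\cap U_0$, and let $j\le k$ be the largest index with
 $x\in U_j$. Then $d_j(x)\le d_0(x)$ by (ii). Step $j+1$ adds at most
 $B\eta^2$ by (i), and (iii) applies to all later steps.
 If $x\notin U_0$, (iii) applies to every step. Thus
 \[
     d_k\le d_0+B\eta^2+2\eps<d_0+\delta^2\qquad\text{on }M,
 \]
 and therefore $|F_k|>|F|-\delta>m$.

 Take $N\ge\eta^{-2}$ with $(1-m^2\eta^2/2)^N<\delta^2$, and set
 $F^*:=F_N$ and $U:=U_N$. Then (1) and (2) hold.
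 For $k\le\lceil\eta^{-2}\rceil$, (i) gives
 $d_{k-1}\ge(1-B\eta^2)^{k-1}d_0\ge e^{-2B}d_0$, so the difference in (iv)
 is at least $c_1\eta$. The two points in (iv) lie outside $U_k$, where
 $|F_N-F_k|\le\eps$ by (iii). So the values of $H$ at these points differ
 by at least $c_1\eta-4\eps=c_1\eta/2$. A path to $U$ visits them between
 its first entrance times into $U_{k-1}$ and into $U_k$. These time
 intervals do not overlap, so the length of $H\circ\sigma$ is at least
 $c_1/(2\eta)>\Lambda$.
\end{proof}

\subsection*{The deformation near the whole boundary}

\begin{proposition}\label{prop:global}
 Let $F\in\A_\infty^2$ satisfy $\|F\|<1$, let $0<\delta<\inf|F|$ and
 $\Lambda>0$, and let $L\subset M$ be a compact set containing $x_0$.
 Then there are $F^*\in\A_\infty^2$ and a compact neighborhood
 $L^*\subset M$ of $L$ such that
 \begin{enumerate}
  \item $\|F^*\|<1$, $|F^*|>|F|-\delta$ on $M$, and $|F^*-F|<\delta$ on $L$,
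  \item $|F^*|>1-\delta$ on $M\setminus L^*$,
  \item $F^*$ is an immersion on $L^*$, and maps every path from $x_0$ to
        $\partial L^*$ to a path of length greater than $\Lambda$.
 \end{enumerate}
\end{proposition}
\begin{proof}
 Let $E_1,E_2,\dots$ be the sets of Lemma~\ref{lem:decomp}.
 By a \emph{sweep} we mean the following succession of applications of
 Proposition~\ref{prop:push}, with $U_0=R\setminus L$.
 We treat the sets $E_j$ in order. When we reach $E_j$, the current map
 belongs to some $\A_\Sc^2$.
 \begin{itemize}
  \item If $E_j$ is a component of $K$, we apply the proposition to it,
    using Lemma~\ref{lem:point}, or Lemma~\ref{lem:continuum} for
    $\Sc\cup\{E_j\}$.
  \item If $E_j$ is uniform, we first apply the proposition with
    $\B=\B_\Sc$ to each member of $\Sc$. The map stays in $\A_\Sc^2$.
    We remove from $E_j$ the open neighborhoods thus obtained, and apply
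    the proposition to the remainder, if it is nonempty, using
    Lemma~\ref{lem:uniform}.
 \end{itemize}
 The neighborhoods produced in this way cover $K$. Since $K$ is compact,
 they do so after finitely many applications, and then we stop.

 We make two sweeps. In the $i$-th application of the first one, we take
 $P=0$, $\rho=1$ and the tolerance $2^{-i-1}\delta$, and deform the current
 map. Summing the losses, we see that the resulting map $\tilde F$
 satisfies (1) with $\delta/2$ in place of $\delta$, and that
 $|\tilde F|>1-\delta/2$ outside a compact subset of $M$.

 The second sweep starts from $\tilde F$. In its $i$-th application, $P$ is
 the current map, $\rho=\rho_i$ is small, and the map to be deformed is the
 constant $(\rho_i/2,0)$. We add the deformed map to $P$, which changes $P$
 by less than $\rho_i$. Let $\eps_i$ be the number given by this
 application, and set $\eps_0:=\frac12\min(\delta,1-\|\tilde F\|)$.
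 We choose $\rho_i\le2^{-i-1}\min_{l<i}\eps_l$.
 After the sweep, choose $L^*$ whose interior contains $L$ and the two
 compact sets left uncovered by the sweeps. By Lemma~\ref{lem:dbar}, a last
 perturbation of norm less than $\frac12\min_l\eps_l$ gives a map $F^*$
 which is an immersion on $L^*$.

 Since $\|F^*-\tilde F\|<\eps_0$, (1) and (2) hold.
 A path from $x_0$ to $\partial L^*$ ends in the neighborhood given by some
 application of the second sweep, say the $i$-th. The later changes add up
 to less than $\eps_i$, so Proposition~\ref{prop:push}\,(3) gives (3).
\end{proof}

\subsection*{Completeness and properness of the limit}
We prove that (3) implies (1) in Theorem~\ref{thm:main}.
Start from the constant map $F_0=(1/2,0)$ and $L_0=\{x_0\}$.
For $j\geq1$, apply Proposition~\ref{prop:global} to $F_{j-1}$, with
$\Lambda=j$, a number $\delta_j\le2^{-j-2}$, and a compact neighborhood $L$
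of $L_{j-1}$. Call the results $F_j$ and $L_j$. Then $\inf|F_j|\ge1/4$ for
all $j$. We choose the sets $L$ so that they exhaust $M$. By the Cauchy
estimates, we can take $\delta_j$ so small that
\[
    |dF_j-dF_{j-1}|\le2^{-j}|dF_i|\quad\text{on }L_i\qquad(1\le i<j).
\]
The maps $F_j$ converge locally uniformly to a holomorphic map $X$ with
$|X|\le1$ and $|dX|\ge|dF_i|/2$ on $L_i$. So $X$ is an immersion, and
$|X|<1$ by the maximum principle.
A divergent path from $x_0$ reaches each $\partial L_i$, so its image has
length at least $i/2$ for all $i$. Thus $X$ is complete.
Finally, $|X|\ge1-\sum_{j\ge i}\delta_j$ on $M\setminus L_i$, so $X$ is
proper in the ball.

\subsection*{Necessity of the capacity condition}
Clearly (1) implies (2). The proof that (2) implies (3) is a variant of
Melnikov's theorem, and needs no hypothesis on $K$.
Suppose that \eqref{eq:M} fails at $p$. In a coordinate $z$ centered at
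$p$, this means that
\begin{equation}\label{eq:ak}
   \sum_k a_k<\infty,\qquad\text{where}\quad
   r_k:=2^{-k},\quad a_k:=\gamma(K(p,r_k))/r_k .
\end{equation}
We extend each bounded holomorphic function $f$ on $M$ by zero on $K$.
Let $\psi\ge0$ be a smooth radial function of integral $1$ supported in the
unit disc, and set $\psi_k(z):=r_k^{-2}\psi(z/r_k)$ and
$I_k(f):=\int f\psi_k\,dA$.
The function $\varphi_k:=\mathcal C(\psi_k-\psi_{k+1})$ is supported in
$D(p,r_k)$, and $\|\nabla\varphi_k\|\le Cr_k^{-2}$.
Since $T_{\varphi_k}f\in\Hc(K(p,r_k))$, \eqref{eq:T} gives
\begin{equation}\label{eq:mean}
    |I_k(f)-I_{k+1}(f)|\le Ca_k\|f\| .
\end{equation}
So $I(f):=\lim I_k(f)$ exists.

We claim that $f(r_kz)\to I(f)$ in $L^1$ of the unit disc.
First, if $g\in\Hc(K(p,r))$, then
\begin{equation}\label{eq:L1}
    \int_{D(p,r)}|g|\,dA\le Cr\,\gamma(K(p,r))\,\|g\| .
\end{equation}
Indeed, let $\vartheta$ vanish off $D(p,r)$ and satisfy $|\vartheta|\le1$
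and $g\vartheta=|g|$ on $D(p,r)$. The function
$\mathcal C(g\vartheta)-g\,\mathcal C\vartheta$ belongs to $\Hc(K(p,r))$,
is bounded by $Cr\|g\|$, and has derivative
$\frac1\pi\int g\vartheta\,dA$ at $\infty$.
Now fix $l\geq1$, and let $\varphi$ be a cutoff for $D(p,r_{k-l})$.
By \eqref{eq:L1}, the mean of $|T_\varphi f|$ over $D(p,r_k)$ is at most
$C4^la_{k-l-1}\|f\|$, which tends to $0$ as $k\to\infty$.
The function $f-T_\varphi f$ is holomorphic on $D(p,r_{k-l})$, so its
oscillation on $D(p,r_k)$ is at most $C2^{-l}\|f\|$.
Since $l$ is arbitrary, the claim follows.

Suppose that $F$ is a proper holomorphic map of $M$ into the unit ball of
$\C^n$. Then $F(r_kz)$ tends in measure to a constant vector $v$.
The area of $K(p,r_k)$ is at most $\pi a_k^2r_k^2=o(r_k^2)$, so properness
gives $|v|=1$. The function $f:=\langle F,v\rangle$ satisfies $|f|<1$, and
$f(r_kz)\to1$ in measure. Hence $I(f^N)=1$ for all $N$.
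By \eqref{eq:mean}, there is $k$ such that $|I_k(f^N)|\ge1/2$ for all $N$.
But $I_k(f^N)\to0$ as $N\to\infty$ by dominated convergence.
This contradiction completes the proof of Theorem~\ref{thm:main}.

\section{Proof of the corollary}

Assertion (1) is immediate, since every point of $K$ is thick.

\subsection*{Cantor sets}
It suffices to check \eqref{eq:thick} at all points.
Ahlfors regularity of dimension $s$ means that $K$ carries a measure $\mu$
with $\mu(K(p,r))$ comparable to $r^s$ for $p\in K$ and small $r$.
If $s>1$, the Cauchy transform of $\mu|_{K(p,r)}$ is continuous and bounded
by $Cr^{s-1}$. Hence $\alpha(K(p,r))\ge r/C$.

For dimension one, let $Y_1\subset\R$ be a Cantor set of box dimension $0$.
Let $Y_2$ be the Cantor set obtained from an interval by removing, at the
$k$-th step, the middle part of relative length $4^{-k}$ from each
remaining interval. For $y\in Y_2$ and small $r$, the set
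$Y_2\cap[y-r,y+r]$ has length at least $r/C$.
The Cantor set $K=Y_1\times Y_2$, placed in a coordinate disc, has
Hausdorff dimension $1$. For $p\in K$, the set $K(p,r)$ contains
uncountably many disjoint compact subsets of vertical lines, each of length
at least $r/C$. So Lemma~\ref{lem:app} gives \eqref{eq:thick}.

\subsection*{Point ends with a sector}
One half of assertion (3) follows from Theorem~\ref{thm:main}.
For the other, suppose that \eqref{eq:ak} holds at the vertex $p$ of a
sector in $M$. Let $f$ be holomorphic on $M$ with $\|f\|\le1$, extended by
zero. Take cutoffs $\chi_k$ for $D(p,r_{k+1})$, and set
$f_k:=T_{\chi_k-\chi_{k+1}}f$. Since $|T_{\chi_k}f|\le Cr_k/|z|$, for large
$k_0$ the function $f-\sum_{k\ge k_0}f_k=f-T_{\chi_{k_0}}f$ is holomorphic
near $p$. The function $f_k$ is holomorphic off
$K\cap\{r_{k+2}\le|z|\le r_k\}$. A point $z$ on the bisector of the sector
has distance at least $(|z|+r_k)/C$ from this set. So \eqref{eq:decay} and
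the Cauchy estimate give
\[
    |f_k'(z)|\le \frac{Ca_kr_k}{(|z|+r_k)^2}
\]
there. The integral of the right side along the bisector is at most $Ca_k$.
Thus every bounded holomorphic function has finite variation along this
divergent path, and no bounded holomorphic immersion is complete.

For the set \eqref{eq:zalcman}, the capacity $\gamma(K(0,r_k))$ lies
between $2^{-k-1}s_{k+1}$ and $\sum_{j\ge k}2^{-j}s_j$.
So \eqref{eq:M} holds at $0$ if and only if $\sum s_j=\infty$.

\section{Proof of Theorem~\ref{thm:example}}

\subsection*{The domain}
Take integers $m_k\ge\exp(4^k)$ for $k\ge1$, and set $m_0:=m_1$.
When $k$ is fixed, we write $m=m_k$, $a=1/\log m$,
$\omega=e^{2\pi i/m}$ and $y_j=e^{\pi i/m}\omega^j$.
A \emph{block of generation $k$} is the union of the $m$ closed discs
$\overline{D(\omega^l,a/m)}$ in an affine coordinate $\zeta$ of $\C$.
It has $m$ \emph{children}: the blocks of generation $k+1$ with coordinates
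$m^5(\zeta-y_j)$. We start with one block of generation $1$, and let $K$ be
the closure of the union of this block and all its descendants.

A block of generation $k$ and its descendants lie in $|\zeta|<2$, and the
annulus $2\le|\zeta|<m_{k-1}^4$ does not meet $K$.
So the components of $K$ are the discs and the points of a Cantor set.
The complement $M$ of $K$ in the sphere is therefore a domain.

We need to check \eqref{eq:M} only at a point $p$ of the Cantor set.
Use the coordinate of the block of generation $k$ from which $p$ descends.
For $10/m\le r\le1$, the disc $D(p,r)$ contains at least $rm/C$ discs of
this block. The sum of $(a/m)/(\zeta-\omega^l)$ over these discs is bounded
outside them by $1+Ca\log m\le C$. Hence $\gamma(K(p,r))\ge ar/C$.
The integral in \eqref{eq:M} is scale invariant, and this range of $r$
contributes at least $a\log(m/10)/C\ge1/C$ to it. The ranges belonging to
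different generations are disjoint, so the integral diverges.

\subsection*{A divergent path of finite length}
Let $F\colon M\to\C^n$ be holomorphic with $\|F\|\le1$.
Fix a block of generation $k$, and call $|\zeta|=m_{k-1}^2$ its
\emph{outer circle}. The Laurent expansion in $2<|\zeta|<m_{k-1}^4$ shows
that the variation of $F$ along this circle is at most $Cm_{k-1}^{-2}$.
The segment
\[
    \sigma_j:=\{\lambda y_j\,;\,1+m^{-3}\le\lambda\le m_{k-1}^2\}\subset M
\]
joins it to the outer circle of the $j$-th child.
We estimate the variation of $F$ on $\sigma_j$.

By Cauchy's formula, $F=F_\infty+\sum_lF_l+\sum_lF_l^*$, where $F_\infty$
is holomorphic in $|\zeta|<m_{k-1}^4$, and $F_l$ and $F_l^*$ vanish at
$\infty$ and are holomorphic off $\overline{D(\omega^l,a/m)}$ and
$\overline{D(y_l,2m^{-5})}$, respectively.
The variation of $F_\infty$ on $\sigma_j$ is at most $Cm_{k-1}^{-2}$.
On $\sigma_j$ we have $|(F_l^*)'|\le Cm^{-5}(|\zeta|-1)^{-2}$, so the
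$F_l^*$ together contribute at most $C/m$.
Next, $F_l=c_l/(\zeta-\omega^l)+e_l$, where $|c_l|\le a/m$ and
$|e_l'|\le C(a/m)^2|\zeta-\omega^l|^{-3}$ on $\sigma_j$.
So the $e_l$ together contribute at most
$C\sum_l(a/m)^2|y_j-\omega^l|^{-2}\le Ca^2$. There remains
\[
   G(\zeta):=\sum_l\frac{c_l}{\zeta-\omega^l}
            =\frac{Q(1/\zeta)}{1-\zeta^{-m}},\qquad
   Q(w):=\sum_{\nu=1}^mq_\nu w^\nu,\quad
   q_\nu:=\sum_lc_l\omega^{l(\nu-1)} .
\]
By Parseval's identity, $\sum|q_\nu|^2=m\sum|c_l|^2\le a^2$.
Since $G(y_j/t)=Q(t\bar y_j)/(1+t^m)$ and $Q(0)=0$, the variation of $G$ on
$\sigma_j$ is at most $2\int_0^1|Q'(t\bar y_j)|\,dt$.
Parseval's identity, and the Cauchy--Schwarz inequality with the weight
$1-t+1/m$, give
\begin{align*}
  \frac1m\sum_j\int_0^1|Q'(t\bar y_j)|\,dt
   &\le\int_0^1\Bigl(\sum_\nu\nu^2|q_\nu|^2t^{2\nu-2}\Bigr)^{1/2}dt\\
   &\le\Bigl(2\sum_\nu|q_\nu|^2\Bigr)^{1/2}\bigl(\log(m+1)\bigr)^{1/2}
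   \le C\sqrt a .
\end{align*}
Here we used $\int_0^1\nu^2t^{2\nu-2}(1-t+1/m)\,dt\le2$ for $\nu\le m$.

Since $\sqrt a\le2^{-k}$, there is a $j$ such that the variation of $F$
along the outer circle and along $\sigma_j$ is at most $C2^{-k}$, with $C$
independent of $k$. We pass to the $j$-th child and repeat the argument.
This gives a path in $M$ which converges to a point of $K$, and whose image
under $F$ has finite length. So $F$ is not a complete immersion.

\appendix
\section{A lemma to estimate the continuous capacity}

The proof below uses the classical device of averaging with respect to a
measure without atoms, familiar from the product of a Cantor set and a
segment.

\begin{lemma}\label{lem:app}
 If a compact set $X\subset\C$ contains uncountably many pairwise disjoint
 compact sets of analytic capacity at least $a>0$, then $\alpha(X)\ge a$.
\end{lemma}
\begin{proof}
 Consider the pairs $(Y,u)$, where $Y\subset X$ is compact and nonempty,
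 and $u$ is an element of the unit ball of $L^\infty(\C)$ which is
 holomorphic off $Y$, with $u(\infty)=0$ and $u'(\infty)=a$.
 With the Hausdorff metric and the weak-star topology, they form a compact
 metrizable space. In this space, convergence to $(Y,u)$ implies locally
 uniform convergence of the functions off $Y$.

 By assumption there is an uncountable set of pairs with pairwise disjoint
 $Y$. After discarding countably many of them, we may assume that this set
 has no isolated point. Disjointness of two compact sets is an open
 condition. So the usual dyadic construction, with nested closed balls
 centered in this set, gives a continuous family $(Y_t,u_t)$,
 $t\in\{0,1\}^{\mathbb N}$, in which the $Y_t$ are pairwise disjoint.

 Let $\lambda$ be a probability measure without atoms on
 $\{0,1\}^{\mathbb N}$. For each $z\in\C$, the value $u_t(z)$ is defined
 and continuous in $t$, except for at most one $t$. We set
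 \[
     f(z):=\int u_t(z)\,d\lambda(t).
 \]
 Then $f\in\Hc(X)$, $\|f\|\le1$ and $f'(\infty)=a$.
 If $z_n\to z$, then $u_t(z_n)\to u_t(z)$ for all but countably many $t$.
 So $f$ is continuous by dominated convergence.
\end{proof}

\end{document}
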